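\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hc}{\mathcal H}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{rema}{Remark}

\begin{document}

\title[Resonances of sound-hard convex obstacles]{Scattering by sound-hard convex obstacles in the plane: The optimal logarithmic resonance-free region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Neumann Laplacian outside an arbitrary compact convex subset of the plane. No regularity of the boundary is assumed. We prove that only finitely many resonances with large real part lie above the curve $\im\lambda=-M\log\re\lambda$ whenever $M<1/(2L)$, where $L$ is the length of the longest segment in the boundary, and that the resolvent is polynomially bounded there. An example shows that the constant $1/(2L)$ is optimal. The result follows from an estimate which is uniform over all convex obstacles and involves only the angle through which the boundary turns along arcs of a given length.
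\end{abstract}

\maketitle

\section{Introduction}

A wave that meets a smooth nontrapping obstacle becomes smooth near the obstacle after a finite time. This behavior was predicted by Lax and Phillips \cite{LP}, and it follows from the propagation theorem in \cite{MS} (see also \cite{MRS}). It forces the resonances below every logarithmic curve \cite{V}. When the boundary is smooth with positive curvature, they even lie below a cubic curve; see \cite{HL,SZ2} for the Dirichlet condition and \cite{J} for the Neumann condition.

Corners change the picture, since they send back a small part of each incoming wave. Resonances produced by a corner were constructed in \cite{B}. In \cite{BW}, it was shown that a logarithmic resonance-free region persists outside nontrapping polygons. Its width was quantified in \cite{G}, and the resonances generated on a surface by two cone points at distance $L$ were located in \cite{HW}, along the curve $\im \lambda\sim-(2L)^{-1}\log\re\lambda$.

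These works rely on a precise local description of the boundary. A general convex curve has no such description: its corners may be dense, and its curvature may be carried by a Cantor set. For the Dirichlet condition, the multiplier of Morawetz \cite{M} gives resolvent bounds without any smoothness \cite{CM}. For the Neumann condition, the boundary term created by this multiplier has no sign, and we know of no published result giving even a resonance-free strip for all convex obstacles.

This paper solves the Neumann problem in the plane. Let $K\subset\R^2$ be a compact convex set with at least two points, let $\Omega=\R^2\setminus K$, and let $-\Delta_N$ be the operator associated with the form $\int_\Omega|\nabla u|^2$ on $H^1(\Omega)$. The resolvent $R(\lambda)=(-\Delta_N-\lambda^2)^{-1}:L^2_{\rm comp}\to L^2_{\rm loc}$ extends meromorphically from $\im\lambda>0$ to the quadrant $\re\lambda>0$, $\im\lambda\le0$. Its poles there are the {\em resonances}. Let $L\ge 0$ be the length of the longest segment contained in $\partial K$.

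\begin{theo}\label{thm1}
Let $M>0$ satisfy $2ML<1$, and let $\chi\in C_c^\infty(\R^2)$. Then there is $C>0$ such that the region
\begin{equation}\label{region}
\re\lambda\ge C,\qquad -M\log\re\lambda\le\im\lambda\le0
\end{equation}
contains no resonance, and $\|\chi R(\lambda)\chi\|_{L^2\to L^2}\le|\lambda|^C$ in this region.
\end{theo}

In particular, every $M$ is allowed when $K$ is strictly convex, however rough its boundary may be. The condition $2ML<1$ cannot be relaxed, as the case of a flat screen shows.

\begin{theo}\label{thm2}
Let $K=[-1,1]\times\{0\}$, so that $L=2$. Then there is a sequence of resonances
\[
\lambda_n=\pi\Big(n-\frac18\Big)-\frac i4\log(4\pi^2n)+o(1),\qquad n\to+\infty .
\]
\end{theo}

Theorem \ref{thm1} is deduced from our main result, Theorem \ref{thm3}, whose constants do not depend on $K$. Two classical ideas enter its proof. The first is complex scaling along the normals, up to the boundary, as in \cite{HL,SZ2}. The second is the parabolic approximation of Leontovich and Fock \cite{F} for waves that graze the boundary. We choose the scaling angle so that the parabolic equation becomes a heat equation with a {\em real} diffusion coefficient. The curvature then appears only in an absorbing potential, and the solutions obey $L^1$ and $L^\infty$ bounds that are insensitive to its regularity. These solutions serve as test functions, and the factor $1/2$ in Theorem \ref{thm1} is the decay exponent of the one-dimensional heat kernel.

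The results apply to acoustic scattering by a rigid convex cylinder, and to electromagnetic scattering by a perfectly conducting one when the magnetic field is parallel to the axis.

Section 2 introduces normal coordinates and states Theorem \ref{thm3}. Section 3 proves it in three steps: complex scaling, energy estimates, and a duality argument. Theorems \ref{thm1} and \ref{thm2} are proved in the Appendix, together with the required estimates for the heat equation.

\section{Normal coordinates and Main result}

The curve $\{\operatorname{dist}(\cdot,K)=1\}$ is convex and of class $C^{1,1}$, with curvature in $[0,1]$. We parametrize it counterclockwise by its arc length $\sigma\in\R$. Let $\nu=(\cos\varphi,\sin\varphi)$ be its outer normal, $\tau$ its unit tangent, and $\gamma(\sigma)$ the nearest point of $K$. These functions are Lipschitz, and
\[
\gamma'=a\tau,\quad \nu'=b\tau,\quad\tau'=-b\nu,\qquad\text{where } b:=\varphi'\in[0,1],\quad a:=1-b .
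\]
By convexity,
\begin{equation}\label{convex}
\nu(\sigma)\cdot(\gamma(\sigma)-y)\ge0\qquad\forall y\in K.
\end{equation}
The function $s(\sigma)=\int_0^\sigma a$ is the arc length on $\partial K$. We write $ds=a\,d\sigma$ and $d\varphi=b\,d\sigma$. A corner corresponds to an interval on which $a=0$. The functions $\gamma$ and $\nu$ have period $p+2\pi$, where $p$ is the perimeter of $K$ (twice the length, if $K$ is a segment).

The map $(\sigma,r)\mapsto\gamma(\sigma)+r\nu(\sigma)$ is a locally bi-Lipschitz bijection from $\R/(p+2\pi)\mathbb Z\times(0,\infty)$ onto $\Omega$. The Euclidean metric becomes $J^2d\sigma^2+dr^2$, with
\[
J:=a+br .
\]
Hence $H^1(\Omega)$ is identified with the space $\Hc$ of periodic functions such that
\[
\|v\|_{\Hc}^2=\iint\big(J^{-1}|v_\sigma|^2+J|v_r|^2+J|v|^2\big)\,d\sigma dr<\infty .
\]
Since $J\ge a$, the trace at $r=0$ is bounded from $\Hc$ to $L^2(ds)$.

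\begin{defi}
Let $g\in L^2(ds)$. A function $u$, of class $H^1$ on the intersection of $\Omega$ with every disc, is an {\em outgoing solution with datum $g$} if
\[
\int_\Omega(\nabla u\cdot\nabla v-\lambda^2uv)\,dx=\int gv\,ds
\]
for all $v\in H^1(\Omega)$ with bounded support, and if, for each $n\in\mathbb Z$, the $n$-th angular Fourier coefficient of $u$ is a constant multiple of $H^{(1)}_n(\lambda|x|)$ for large $|x|$.
\end{defi}

We use the standard facts that $\lambda$ is a resonance if and only if there is a nonzero outgoing solution with datum $0$, and that otherwise $R(\lambda)f$ has the above behavior at infinity for $f\in L^2_{\rm comp}$ (see \cite{SZ1} and \cite[Chapter 4]{DZ}).

For $0<\ell\le p$, the least turning of the boundary along an arc of length $\ell$ is
\[
\eta(\ell):=\min\{\varphi(\sigma_2)-\varphi(\sigma_1);\ s(\sigma_2)-s(\sigma_1)\ge\ell\}\in[0,2\pi].
\]
The minimum is attained by periodicity. If it vanishes, then $\partial K$ contains a segment of length $\ell$. Thus $\eta(\ell)>0$ for $\ell>L$.

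\begin{theo}\label{thm3}
For every $\epsilon\in(0,1/2)$ there is a number $N_\epsilon$, independent of $K$, with the following property. Let $0<\ell\le p$ and $\re\lambda>0\ge\im\lambda$. Assume that $N:=\ell|\lambda|\ge N_\epsilon$ and that
\begin{equation}\label{hyp}
e^{\ell|\im\lambda|}\le\eta(\ell)\,N^{\frac12-\epsilon}.
\end{equation}
Then $\lambda$ is not a resonance, and every outgoing solution $u$ with datum $g$ satisfies
\begin{equation}\label{NtD}
|\lambda|\,\|u\|_{L^2(ds)}\le(p|\lambda|)^4\,\|g\|_{L^2(ds)} .
\end{equation}
\end{theo}

\begin{rema}
The length $\ell$ may depend on $\lambda$. Suppose that $\eta(\ell)\ge c\,\ell^{j}$ for small $\ell$, and let $0<\alpha<1/(2j+1)$. Taking $\ell=|\lambda|^{-\alpha}$ and $\epsilon$ small, we find no large resonance with $|\im\lambda|\le|\lambda|^\alpha$. For $j=1$, the limiting exponent $1/3$ is that of the disc.
\end{rema}

\section{Proof of Theorem \ref{thm3}}

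\subsection{Reduction of the problem}

The statement is invariant under dilations. We may therefore assume that $\lambda=e^{-i\beta}$ with $0\le\beta<\pi/2$, and that $\ell=N\le p$. We set
\[
\eta:=\eta(N),\qquad\delta:=\epsilon/5<1/10,\qquad N':=(1+\delta)N+1 .
\]
From now on $N$ is large, and the constants in $\lesssim$ depend only on $\epsilon$. By \eqref{hyp},
\begin{equation}\label{beta}
\beta\lesssim\frac{\log N}{N},\qquad e^{N'\sin\beta}\lesssim\eta\,N^{\frac12-4\delta}.
\end{equation}
We introduce
\[
\theta:=\frac\pi4+\frac\beta2,\qquad z:=e^{i\theta},\qquad J_z:=a+zbr .
\]
Then $z^{-2}=-i\lambda$ and $J/2\le\re J_z\le|J_z|\le J$. Let $u$ be an outgoing solution with datum $g$, and let $G:=\|g\|_{L^2(ds)}$.

\begin{prop}\label{scaling}
For every $\sigma$, the function $\zeta\mapsto u(\gamma+\zeta\nu)$ extends holomorphically to a neighborhood of the sector $\{\zeta\ne0,\ 0\le\arg\zeta\le\theta\}$. The function $U(\sigma,r):=u(\gamma+zr\nu)$ belongs to $\Hc$ and has the same trace as $u$. With $V:=U_\sigma/J_z$, we have
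\begin{equation}\label{weak}
\iint\big(Vv_\sigma-i\lambda J_zU_rv_r-\lambda^2J_zUv\big)\,d\sigma dr=z^{-1}\int gv\,ds\qquad\forall v\in\Hc .
\end{equation}
\end{prop}

\begin{proof}
Let $E_\lambda(x)=\frac i4H_0^{(1)}(\lambda\sqrt{x\cdot x})$ and $T=-(\Delta+\lambda^2)(1_\Omega u)$, a distribution supported in $K$. The difference $1_\Omega u-E_\lambda*T$ solves the Helmholtz equation in $\R^2$ and is outgoing. Its Fourier coefficients are multiples of both the regular Bessel function and the Hankel function, so they vanish. Thus
\begin{equation}\label{rep}
1_\Omega u=E_\lambda*T .
\end{equation}
For $x=\gamma+\zeta\nu$ with $\zeta$ in the sector, and for $y\in K$,
\[
(x-y)\cdot(x-y)=|\gamma-y|^2+2\zeta\,\nu\cdot(\gamma-y)+\zeta^2 .
\]
By \eqref{convex}, this number is nonzero and its argument lies in $[0,2\theta]\subset[0,\pi)$. Hence \eqref{rep} extends $u$ to a holomorphic solution of the Helmholtz equation near these points of $\C^2$. For large $|\zeta|$ the square root is $\zeta+O(1)$, so $u$ and $\nabla u$ are $O(e^{-\im(\lambda\zeta)})$. At the point $\gamma+\zeta\nu$, the chain rule gives $\partial_\sigma u=(a+b\zeta)\,\tau\cdot\nabla u$ and
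\begin{equation}\label{holo}
\partial_\sigma(\tau\cdot\nabla u)+\partial_\zeta\big((a+b\zeta)\partial_\zeta u\big)+\lambda^2(a+b\zeta)u=0 .
\end{equation}

For $0<t<1$, let $\zeta(r)=r$ for $r\le t$ and $\zeta(r)=t+z(r-t)$ for $r\ge t$. Put $U^t=u(\gamma+\zeta(r)\nu)$ and $J^t=a+b\zeta(r)$. Since $\im(\lambda z)>0$, we have $U^t\in\Hc$. Moreover,
\begin{equation}\label{weakt}
\iint\Big(\frac{\zeta'}{J^t}U^t_\sigma v_\sigma+\frac{J^t}{\zeta'}U^t_rv_r-\lambda^2\zeta'J^tU^tv\Big)=\int gv\,ds\qquad\forall v\in\Hc.
\end{equation}
Indeed, this is the equation for $u$ when $v$ is supported in $\{r<t\}$, and it follows from \eqref{holo} when $v$ is supported in $\{r>t/2\}$.

The quotient $\zeta'/J^t$ has argument in $[0,\theta]$ and modulus comparable to $1/J$. Taking $v=\overline{U^t}$ and real parts, we obtain
\[
\|U^t\|_\Hc^2\lesssim\iint J|U^t|^2+G^2 .
\]
As $J$ is nondecreasing in $r$, Hardy's inequality gives, for any $d>0$,
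\[
\int_0^dJ|U^t|^2dr\lesssim d^2\int_0^{2d}J|U^t_r|^2dr+\int_d^{2d}J|U^t|^2dr .
\]
We fix $d$ so small that the first term on the right can be absorbed. On $\{r\ge d\}$, the functions $U^t$ are bounded and decay exponentially, uniformly in $t$. So $U^t$ is bounded in $\Hc$. As $t\to0$ it converges to $U$ pointwise, hence weakly in $\Hc$, and its trace does not depend on $t$. Passing to the limit in \eqref{weakt}, with dominated convergence for the coefficients, yields \eqref{weak}.
\end{proof}

We regard $U$, $V$ and $g$ as periodic functions of $\sigma\in\R$. By periodization, \eqref{weak} also holds with integrals over $\sigma\in\R$, for test functions that are compactly supported or exponentially decaying in $\sigma$. We choose the representative of $U$ that is absolutely continuous in $\sigma$ for a.e. $r$.

A {\em cell} is a set $\{(\sigma,r);\ r>0,\ |s(\sigma)-s_0|\le1,\ |r-r_0|\le1\}$ with $s_0\in\R$ and $r_0\ge0$. Our goal is to bound the finite quantity
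\[
X^2:=\sup_{Q\text{ cell}}\iint_QJ\big(|U|^2+|U_r|^2+|V|^2\big)\,d\sigma dr .
\]
By the trace inequality in $r$,
\begin{equation}\label{trace}
\int_{|s-s_0|\le1}|U(\sigma,0)|^2ds\lesssim X^2 .
\end{equation}

\subsection{Energy estimates}

We first show that $X$ controls $U$ and $V$ on individual normal rays. This is what will allow the curvature to be a singular measure.

\begin{lemm}\label{rays}
For every $\sigma$ and every $f\in W^{1,1}(0,\infty)$,
\[
\Big|\int_0^\infty U(\sigma,r)f(r)\,dr\Big|\lesssim X\|f\|_{W^{1,1}} .
\]
For a.e. $\sigma$ and every $f\in W^{2,1}(0,\infty)$ with $f(0)=0$,
\[
\Big|\int_0^\infty V(\sigma,r)f(r)\,dr\Big|\lesssim X\|f\|_{W^{2,1}} .
\]
\end{lemm}

\begin{proof}
Let $n\ge1$ be an integer, $I=[n-1,n+1]$ and $j(\sigma)=a+b(n+1)\ge1$. For $r\in I$ we have $\min(r,1)\,j\lesssim J\le j$. Given $\sigma_1$, pick an interval $S\ni\sigma_1$ with $\int_Sj\,d\sigma=1$. Then $S\times I$ lies in a cell and $\iint_{S\times I}J\le2$, so that
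\begin{equation}\label{L1cell}
\iint_{S\times I}J\big(|U|+|U_r|+|V|\big)\lesssim X .
\end{equation}
Every absolutely continuous function $F$ satisfies
\begin{equation}\label{sob}
|F(\sigma_1)|\le\int_S\big(j|F|+|F'|\big)\,d\sigma .
\end{equation}
We apply this to $F=U(\cdot,r)$ and integrate over $I$. Using $|U_\sigma|\le J|V|$, and for $n=1$ also $\int_0^2|U|\,dr\lesssim\int_0^2r(|U|+|U_r|)\,dr$, we find $\int_I|U(\sigma_1,r)|\,dr\lesssim X$. The first claim follows by summing over $n$.

Now let $f\in C^1([0,\infty))$ be supported in $I$, with $f(0)=0$. Then $|f|\lesssim\min(r,1)\|f\|_{C^1}$, so $\chi(\sigma)f(r)$ is a valid test function in \eqref{weak} for all $\chi\in C_c^\infty(\R)$. Hence $F=\int Vf\,dr$ agrees a.e. with an absolutely continuous function, and
\[
F'=-\int J_z\big(i\lambda U_rf'+\lambda^2Uf\big)\,dr .
\]
By \eqref{L1cell} and \eqref{sob}, $|F|\lesssim X\|f\|_{C^1}$ a.e. By separability, the exceptional set can be chosen independent of $f$. A partition of unity in $r$ gives the second claim.
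\end{proof}

Fix an even function $k\in C_c^\infty(-1,1)$ with $k\ge0$ and $\int k=1$, and let $k_\rho=\rho^{-1}k(\cdot/\rho)$. Extending $U$ evenly in $r$ and convolving in this variable, we define
\[
A_\rho:=\sup_{\sigma,r}\big|(k_\rho*U)(\sigma,r)\big| .
\]
The next result bounds $X$ by these averages, taken at two scales.

\begin{prop}\label{energy}
For $1\le\rho'\le\rho\le N^{3\delta}$, we have $X\lesssim A_{\rho'}+\sqrt{\rho\rho'}\,A_\rho+NG$.
\end{prop}

\begin{proof}
For $R\ge1$, let $w=\exp(-|s-s_0|/R^2-|r-r_0|/R)$ and
\[
E=\iint wa|U|^2,\qquad F=\iint wJ|V|^2,\qquad D=\iint w\big(J|U_r|^2+br|U|^2\big).
\]
Note that $|w_\sigma|\le R^{-2}aw$ and $|w_r|\le R^{-1}w$. Taking $v=w\overline U$ in \eqref{weak} and using \eqref{trace}, we obtain
\begin{equation}\label{id}
\Big|\iint w\big(\overline{J_z}|V|^2-i\lambda J_z|U_r|^2-\lambda^2J_z|U|^2\big)\Big|\lesssim\frac{\sqrt{EF}}{R^2}+\frac{\sqrt{D(E+D)}}{R}+R^2GX .
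\end{equation}
The real part yields
\begin{equation}\label{real}
F\lesssim E+D+R^2GX .
\end{equation}
The imaginary part of the bracket in \eqref{id} is the opposite of
\[
br\sin\theta\,|V|^2+\big(a\cos\beta+br\cos(\theta-\beta)\big)|U_r|^2+\big(br\sin(\theta-2\beta)-a\sin2\beta\big)|U|^2 .
\]
Together with \eqref{real} and Young's inequality, this gives
\begin{equation}\label{imag}
D\lesssim(\beta+R^{-2})E+R^{-2}D+R^2GX .
\end{equation}
On the other hand, comparing $U$ with its average, we have for a.e. $\sigma$ with $a(\sigma)>0$
\begin{equation}\label{poinc}
|U(\sigma,r)|^2\le2A_\rho^2+4\rho\int_{r'>0,\ |r'-r|\le\rho}|U_r(\sigma,r')|^2dr' .
\end{equation}
If $R\ge\rho$, it follows that $E\lesssim R^3A_\rho^2+\rho^2D$.

Take $R=C_0\rho$, with $C_0$ a large constant. By \eqref{beta}, $\beta\le R^{-2}$ for large $N$. The terms containing $D$ on the right of \eqref{imag} can then be absorbed, and
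\[
D\lesssim\rho A_\rho^2+\rho^2GX
\]
for all $(s_0,r_0)$. We combine this with \eqref{poinc} at the scale $\rho'$. For every cell $Q$,
\[
\iint_QJ\big(|U|^2+|U_r|^2\big)\lesssim A_{\rho'}^2+\rho'\big(\rho A_\rho^2+\rho^2GX\big).
\]
By \eqref{real} with $R=1$, the same bound holds for $\iint_QJ|V|^2$, and hence for $X^2$. Since $\rho'\rho^2\le N$, the proposition follows.
\end{proof}

\subsection{The duality argument}

We now bound the averages by a small multiple of $X$.

\begin{prop}\label{dual}
For $1\le\rho\le N^{3\delta}$, we have $A_\rho\lesssim\rho^{-1}(\log N)^2X+N^2G$.
\end{prop}

To estimate $k_\rho*U$ at a point $(\sigma_0,r_0)$, we normalize $\sigma_0=0$ and $s(0)=\varphi(0)=0$. Pick $\sigma_*>0$ with $s(\sigma_*)=N'$. Since $N'\le2p$, we have $\varphi(\sigma_*)\le6\pi$. Let
\[
m(r):=r\tanh r,\qquad\mu:=-i\lambda z,\qquad\psi_0(r):=k_\rho(r-r_0)+k_\rho(r+r_0).
\]
Then $\re\mu\ge1/2$ and $(k_\rho*U)(0,r_0)=\int_0^\infty U(0,r)\psi_0(r)\,dr$. Consider the problem
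\begin{equation}\label{heat}
\partial_\sigma\psi=\frac a2\,\partial_r^2\psi-\mu\,b\,m\,\psi\quad\text{on }(0,\sigma_*)\times\R,\qquad\psi(0,\cdot)=\psi_0 .
\end{equation}
The following lemma is proved in Section \ref{sec:heat}.

\begin{lemm}\label{lemheat}
Problem \eqref{heat} has a solution that is even in $r$ and Lipschitz in $\sigma$ with values in the Schwartz space. It satisfies $|\psi|\lesssim1$. If
\[
Z(\sigma):=\|\psi\|_{L^1}+\sum_{j=1}^5\|(1+|r|)\partial_r^j\psi\|_{L^1},
\]
then, for $0\le S\le N'$,
\begin{equation}\label{tail}
\int_{\{0\le\sigma\le\sigma_*,\ s(\sigma)\ge S\}}\big(bZ+a\|\partial_r^4\psi\|_{W^{1,1}}\big)\,d\sigma\lesssim\frac{\log N}{\sqrt{\rho^2+S}} .
\end{equation}
Moreover,
\begin{equation}\label{end}
\|\psi(\sigma)\|_{W^{3,1}}\lesssim\frac1{\eta\sqrt N}\qquad\text{when } s(\sigma)\ge(1+\delta)N .
\end{equation}
\end{lemm}

\begin{proof}[Proof of Proposition \ref{dual}]
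Primes on functions of $(\sigma,r)$ denote derivatives in $r$. For $\sigma\ge0$, set
\[
\Psi:=e^{i\lambda s}\psi,\qquad\Phi:=i\lambda\Psi+\tfrac12\Psi'' .
\]
By \eqref{heat}, $\Psi_\sigma=a\Phi+i\lambda zbm\Psi$. A direct computation gives, for $r>0$,
\begin{align}
\Psi_\sigma&=J_z\Phi+bf_1,\label{e1}\\
\Phi_\sigma-i\lambda(J_z\Psi')'+\lambda^2J_z\Psi&=\tfrac a4\Psi''''+bf_2,\label{e2}
\end{align}
where
\[
f_1=z\Big(i\lambda(m-r)\Psi-\frac r2\Psi''\Big),\qquad
f_2=z\Big(-\lambda^2(m-r)\Psi+\frac{i\lambda}2(m\Psi)''-i\lambda(r\Psi')'\Big).
\]
The function $m-r$ is bounded on $(0,\infty)$ with all its derivatives, and $m(0)=0$. Therefore
\begin{equation}\label{f12}
f_1(\sigma,0)=0,\qquad\|f_1\|_{W^{2,1}(0,\infty)}+\|f_2\|_{W^{1,1}(0,\infty)}\lesssim e^{s\sin\beta}Z .
\end{equation}

We define $\Psi$ for $\sigma\le0$ by the same construction after reversing the orientation, which leaves \eqref{weak} unchanged. The two definitions agree at $\sigma=0$. Let $\chi(s)$ equal $1$ for $|s|\le(1+\delta)N$, vanish for $|s|\ge N'$, and be affine in between. We take $v=\chi\Psi$ in \eqref{weak}. This is allowed because $m\le r$, so that $v_\sigma/J$ is bounded and rapidly decreasing in $r$.

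Consider the contribution of $\{\sigma>0\}$ to the left-hand side. We insert \eqref{e1}, use $J_zV=U_\sigma$, and integrate by parts in $\sigma$ and in $r$. No term appears at $r=0$, since $\Psi'=O(r)$. By \eqref{e2}, the contribution equals
\[
-\int_0^\infty U(0,r)\Phi(0,r)\,dr+I_1+I_2,
\]
where
\[
I_1=\iint_{\sigma>0}\chi\Big(bVf_1-bUf_2-\frac a4U\Psi''''\Big),\qquad
I_2=\iint_{\sigma>0}a\,\frac{d\chi}{ds}\,(V\Psi-U\Phi).
\]

By Lemma \ref{rays} and \eqref{f12},
\[
|I_1|\lesssim X\int_0^{\sigma_*}e^{s\sin\beta}\big(bZ+a\|\partial_r^4\psi\|_{W^{1,1}}\big)\,d\sigma .
\]
We split the range of $s$ into $[0,\rho^2]$ and $O(\log N)$ dyadic intervals, the last of which is cut at $N'$. By \eqref{tail}, an interval with right endpoint $S$ contributes at most a constant times $S^{-1/2}e^{S\sin\beta}X\log N$. The function $S^{-1/2}e^{S\sin\beta}$ is convex. By \eqref{beta}, it is $O(\rho^{-1})$ at $S=\rho^2$ and $O(N^{-4\delta})$ at $S=N'$. Hence
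\[
|I_1|\lesssim\rho^{-1}(\log N)^2X .
\]

In $I_2$, the variable $s$ ranges over an interval of length one. There, \eqref{end} and \eqref{beta} give $\|\Psi\|_{W^{3,1}}\lesssim N^{-4\delta}$. Fix a smooth function $e(r)$ with $e(0)=1$ and $e=0$ for $r\ge1$. Lemma \ref{rays} applies to $U\Phi$ and to $V(\Psi-\Psi(\sigma,0)e)$. The remaining term is supported in a single cell, on which $\iint a|V|\lesssim X$. Thus $|I_2|\lesssim N^{-4\delta}X$.

The region $\{\sigma<0\}$ produces the same term at $\sigma=0$, and remainders with the same bounds. The right-hand side of \eqref{weak} is $O(N^2G)$, because $|\chi\Psi|\lesssim N^{1/2}$. We conclude that
\[
\Big|\int_0^\infty U(0,r)\big(i\lambda\psi_0+\tfrac12\psi_0''\big)\,dr\Big|\lesssim\rho^{-1}(\log N)^2X+N^2G .
\]
By Lemma \ref{rays}, the term containing $\psi_0''$ is $O(\rho^{-2}X)$. This proves the proposition.
\end{proof}

We can now finish the proof of Theorem \ref{thm3}. Propositions \ref{energy} and \ref{dual}, with $\rho'=N^\delta$ and $\rho=N^{3\delta}$, give
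\[
X\lesssim N^{-\delta}(\log N)^2X+N^3G .
\]
Since $X$ is finite, we obtain $X\lesssim N^3G$ for $N\ge N_\epsilon$. If $g=0$, then $U=0$, and $u=0$ by analyticity in $\zeta$. So $\lambda$ is not a resonance. In general, \eqref{trace} yields $\|u\|_{L^2(ds)}\lesssim p^{1/2}N^3G$. As $N\le p$, this gives \eqref{NtD} after increasing $N_\epsilon$. \qed

\section{Conclusion}

Convexity alone guarantees a logarithmic resonance-free region for a sound-hard obstacle in the plane. Once the length of the longest boundary segment is fixed, no arrangement of corners or of singular curvature is worse, to leading order, than a flat screen of that length. The proof is two-dimensional. In higher dimensions, the Jacobian of the normal coordinates is a product over the principal curvatures, and the signs that led to \eqref{imag} are lost. We do not treat that case here.

\section{Appendix}

\subsection{Proof of Theorem \ref{thm1}}

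Since $L\le p/2$, we can pick $\ell\in(L,p]$ and $\epsilon>0$ with $M\ell<\frac12-\epsilon$. Then $\eta(\ell)>0$, and \eqref{hyp} holds in the region \eqref{region} if $C$ is large. By Theorem \ref{thm3}, this region contains no resonance.

Let $B$ be an open disc containing $K$ and the support of $\chi$. In the region \eqref{region}, the explicit kernel and elliptic regularity give
\begin{equation}\label{free}
\|E_\lambda*f\|_{H^2(B)}\le|\lambda|^{C_1}\|f\|_{L^2}\qquad\text{for $f$ supported in } B.
\end{equation}
For $f\in L^2(\Omega\cap B)$, the function $u=R(\lambda)f-E_\lambda*f$ is an outgoing solution with datum $g=\nu\cdot\nabla(E_\lambda*f)$. By \eqref{free} and \eqref{NtD}, the norms of $g$ and $u$ in $L^2(ds)$ are at most $|\lambda|^{C_2}\|f\|_{L^2}$. By Green's formula, the distribution $T$ in \eqref{rep} is given by
\[
\langle T,v\rangle=\int(gv+u\,\nu\cdot\nabla v)\,ds .
\]
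For $h\in L^2(B)$ we have $\int_\Omega uh=\langle T,E_\lambda*h\rangle$. A second use of \eqref{free} gives $\|u\|_{L^2(\Omega\cap B)}\le|\lambda|^{C_3}\|f\|_{L^2}$, and the bound on $\chi R(\lambda)\chi$ follows. \qed

\subsection{Proof of Theorem \ref{thm2}}

We use the elliptic coordinates $x_1+ix_2=\cosh(\xi+i\alpha)$, in which the screen is $\{\xi=0\}$. A product $u=w(\cosh\xi)S(\alpha)$ solves the Helmholtz equation if, for some $A\in\C$,
\begin{gather}
(t^2-1)w''+tw'+(\lambda^2t^2-A)w=0,\label{rad}\\
S''+(A-\lambda^2\cos^2\alpha)S=0 .\label{ang}
\end{gather}
If $w$ solves \eqref{rad}, then $w(\cos\alpha)$ solves \eqref{ang}. Throughout, $|\lambda|$ is large and $|\arg\lambda|\le\pi/4$.

We first construct $w$ on the half-plane $\Pi=\{\re t>-1/2\}$. Write
\[
w=e^{i\lambda t}(1+t)^{-1/2}f,\qquad A=\lambda^2+i\lambda+c,\qquad q=\frac{t-3}{4(t+1)} .
\]
Then \eqref{rad} becomes $(t^2-1)(f''+2i\lambda f')+f'=(c-q)f$. With $y=t-1$ and $f'(t)=(t+1)^{1/2}H(y)$, this reads
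\begin{equation}\label{Heq}
y(H'+2i\lambda H)+\tfrac12H=F,\qquad F(y):=(y+2)^{-3/2}h(1+y),
\end{equation}
where $h=(c-q)f$.

For any bounded holomorphic function $h$ on $\Pi$, equation \eqref{Heq} has the holomorphic solution
\[
H(y)=\int_0^1\omega^{-1/2}e^{-2i\lambda y(1-\omega)}F(\omega y)\,d\omega .
\]
Suppose that $\mathcal M(h):=\int_0^\infty\omega^{-1/2}e^{-2\lambda\omega}F(i\omega)\,d\omega$ vanishes. Cauchy's theorem then gives, for $\re y\ne0$,
\[
H(y)=-i\,y^{-1/2}\int_0^\infty(y+i\omega)^{-1/2}e^{-2\lambda\omega}F(y+i\omega)\,d\omega ,
\]
with a branch of the square root that is continuous along the path. We use the first formula when $|\lambda y|\le1$. Otherwise we use the second, noting that $|y+i\omega|\le|y|/2$ forces $\omega\ge|y|/2$. This yields
\[
|H(y)|\le C(1+|y|)^{-3/2}(1+|\lambda y|)^{-1}\|h\|_\infty .
\]
Consequently, $\mathcal Th(t):=\int_0^{t-1}(y+2)^{1/2}H(y)\,dy$ satisfies
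\[
\|\mathcal Th\|_\infty\le C\,\frac{\log|\lambda|}{|\lambda|}\,\|h\|_\infty\qquad\text{whenever }\mathcal M(h)=0 .
\]
We have $|\mathcal M(h)|\le C|\lambda|^{-1/2}\|h\|_\infty$ and $|\mathcal M(1)|\ge C^{-1}|\lambda|^{-1/2}$. So $c(f):=\mathcal M(qf)/\mathcal M(f)$ is bounded and Lipschitz on a fixed small ball around $f=1$, uniformly in $\lambda$. For large $|\lambda|$, the map $f\mapsto1+\mathcal T\big((c(f)-q)f\big)$ is a contraction of this ball. Its fixed point depends holomorphically on $\lambda$, satisfies $\|f-1\|_\infty=o(1)$, and provides a nowhere vanishing solution $w$ of \eqref{rad}.

Next, the function
\[
S(\alpha)=w(\cos\alpha)\int_0^\alpha w(\cos\alpha')^{-2}d\alpha',\qquad|\alpha|\le\pi/2,
\]
extends to a nonzero entire solution of \eqref{ang} with $S(0)=0$. It vanishes at $\pi/2$ if and only if
\[
I(\lambda):=\int_0^1e^{-2i\lambda t}\Big(\frac{1+t}{1-t}\Big)^{1/2}f(t)^{-2}\,dt=0 .
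\]
In that case $S$ is odd about both $0$ and $\pi/2$, hence $\pi$-periodic. Then $u$ is smooth in $(\xi,\alpha)$ up to $\xi=0$, where $u_\xi=0$. By conformal invariance, $u$ is a locally $H^1$ solution of the homogeneous Neumann problem.

It is also outgoing. Indeed, in polar coordinates $(\varrho,\vartheta)$, the functions $\cosh\xi=\varrho+O(\varrho^{-1})$ and $\alpha=\vartheta+O(\varrho^{-2})$ are holomorphic for large complex $\varrho$. So $u$ extends to $0\le\arg\varrho\le\pi/3$ and is $O(|e^{i\lambda\varrho}|)$ there. Its Fourier coefficients solve Bessel's equation and decay on the ray $\arg\varrho=\pi/3$, so they are multiples of $H_n^{(1)}(\lambda\varrho)$. Thus every zero of $I$ with $\im\lambda<0$ is a resonance.

Finally, we replace $[0,1]$ by the two vertical half-lines descending from its endpoints. This gives
\[
iI(\lambda)=\frac1{2\lambda}\big(1+o(1)\big)-e^{-2i\lambda-i\pi/4}\sqrt{\frac\pi\lambda}\,\big(1+o(1)\big),
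\]
with errors that are holomorphic in $\lambda$ and uniform in the sector. Hence $I(\lambda)=0$ as soon as, for some integer $n$,
\[
\lambda=\pi n-\frac\pi8-\frac i4\log(4\pi\lambda)+\kappa(\lambda),
\]
where $\kappa$ is a fixed holomorphic function tending to $0$. For large $n$, Rouch\'e's theorem provides a solution in the unit disc centered at $\pi(n-\frac18)-\frac i4\log(4\pi^2n)$. The equation shows that its distance to the center tends to $0$. \qed

\subsection{Heat equation with absorption}\label{sec:heat}

Here we prove Lemma \ref{lemheat}. Let $B_t$ be a standard Brownian motion and $P_t=e^{t\partial_r^2/2}$. We define $\psi$ by the Feynman--Kac formula
\begin{equation}\label{FK}
\psi(\sigma,r)=\mathbb E\Big[\psi\big(\sigma_1,r+B_{s(\sigma)-s(\sigma_1)}\big)\exp\Big(-\mu\int_{\sigma_1}^\sigma m\big(r+B_{s(\sigma)-s(t)}\big)\,d\varphi(t)\Big)\Big]
\end{equation}
with $\sigma_1=0$. By the Markov property, \eqref{FK} then holds for all $\sigma_1\le\sigma$, and so does Duhamel's formula
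\begin{equation}\label{duh}
\psi(\sigma)=P_{s(\sigma)-s(\sigma_1)}\psi(\sigma_1)-\mu\int_{\sigma_1}^\sigma P_{s(\sigma)-s(t)}\big(m\psi(t)\big)\,d\varphi(t).
\end{equation}
The function $m$ is even and nonnegative, and its derivatives of positive order are bounded. By \eqref{FK}, $\psi$ is even in $r$ and bounded in the Schwartz space. By \eqref{duh}, it is Lipschitz in $\sigma$ and solves \eqref{heat}.

Let $\psi^\sharp=\sum_{j=0}^5|\partial_r^j\psi|$. We differentiate \eqref{FK} in $r$ and use $\varphi(\sigma_*)\le6\pi$ to get
\begin{equation}\label{sharp}
\psi^\sharp(\sigma,r)\lesssim\mathbb E\Big[\psi^\sharp\big(\sigma_1,r+B_{s(\sigma)-s(\sigma_1)}\big)\exp\Big(-\frac12\int_{\sigma_1}^\sigma m\big(r+B_{s(\sigma)-s(t)}\big)\,d\varphi(t)\Big)\Big].
\end{equation}
For $\sigma_1=0$, this gives $\psi^\sharp(\sigma)\lesssim P_{s(\sigma)}\psi^\sharp(0)$. Hence
\begin{equation}\label{disp}
\|\psi^\sharp(\sigma)\|_{L^1}\lesssim1,\qquad\|\psi^\sharp(\sigma)\|_{L^\infty}\lesssim(\rho^2+s(\sigma))^{-1/2}.
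\end{equation}
Now let $\Theta=\varphi(\sigma)-\varphi(\sigma_1)>0$. By Jensen's inequality, the exponential in \eqref{sharp} is at most
\[
\frac1\Theta\int_{\sigma_1}^\sigma\exp\Big(-\frac\Theta2\,m\big(r+B_{s(\sigma)-s(t)}\big)\Big)\,d\varphi(t).
\]
Since $m(r)\ge|r|-1$ and $\Theta\le6\pi$, the integral of this expression over $r\in\R$ is $O(1/\Theta)$. Therefore
\begin{equation}\label{kill}
\|\psi^\sharp(\sigma)\|_{L^1}\lesssim\min\Big(1,\ \frac{(\rho^2+s(\sigma_1))^{-1/2}}{\varphi(\sigma)-\varphi(\sigma_1)}\Big).
\end{equation}
If $s(\sigma_1)=\delta N$ and $s(\sigma)\ge(1+\delta)N$, the denominator is at least $\eta$. This proves \eqref{end}.

We turn to \eqref{tail}. For $0\le j\le5$, the function $\partial_r^j\psi$ solves the equation in \eqref{heat} with a source that is $O(b\,\psi^\sharp)$. Kato's inequality gives
\begin{equation}\label{kato}
\int_{\sigma_1}^{\sigma_*}\|m\,\partial_r^j\psi\|_{L^1}\,d\varphi\lesssim\|\partial_r^j\psi(\sigma_1)\|_{L^1}+\int_{\sigma_1}^{\sigma_*}\|\psi^\sharp\|_{L^1}\,d\varphi .
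\end{equation}
In particular, $\int_0^{\sigma_*}\|m\psi\|_{W^{4,1}}\,d\varphi\lesssim1$. Let $Y(\sigma)=\|\partial_r\psi(\sigma)\|_{W^{4,1}}$. From \eqref{duh} with $\sigma_1=0$ and the bound $\|\partial_rP_t\|_{L^1\to L^1}\lesssim t^{-1/2}$, Fubini's theorem yields
\[
\int_{\{0\le\sigma\le\sigma_*,\ s(\sigma)\le S\}}Y\,ds\lesssim\sqrt S .
\]
Put $h=(\rho^2+S)^{-1/2}$. If $S>\rho^2$, we can thus choose $\sigma_1$ with $S/2\le s(\sigma_1)<S$ and $Y(\sigma_1)\lesssim h$. If $S\le\rho^2$, we take $\sigma_1=0$, and again $Y(\sigma_1)\lesssim\rho^{-1}\lesssim h$. In both cases, $[\sigma_1,\sigma_*]$ contains the domain of integration in \eqref{tail}, and \eqref{kill} gives
\[
\int_{\sigma_1}^{\sigma_*}\|\psi^\sharp\|_{L^1}\,d\varphi\lesssim\int_0^{6\pi}\min(1,h/\Theta)\,d\Theta\lesssim h\log N .
\]
Using \eqref{kato} for $1\le j\le5$, we deduce that
\[
\int_{\sigma_1}^{\sigma_*}Z\,d\varphi\lesssim h\log N .
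\]
It remains to treat the fourth derivative. We have $\|\partial_r^3P_tF\|_{W^{1,1}}\lesssim(1+t)^{-3/2}\|F\|_{W^{4,1}}$, which is integrable in $t$, and $\|\partial_r(m\psi)\|_{W^{4,1}}\lesssim Z$. So \eqref{duh} implies
\[
\int_{\sigma_1}^{\sigma_*}\|\partial_r^4\psi\|_{W^{1,1}}\,ds\lesssim Y(\sigma_1)+\int_{\sigma_1}^{\sigma_*}Z\,d\varphi\lesssim h\log N .
\]
This completes the proof of \eqref{tail} and of Lemma \ref{lemheat}. \qed

\end{document}
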